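\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Li}{Li}
\numberwithin{equation}{section}

\begin{document}

\title[Alder's inequality and its reverse]{Alder's partition inequality and its reverse: injections and a conjecture of Kang and Kim}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare partitions whose parts differ by at least $d$ with partitions into parts congruent to $\pm1$ modulo $m$. We prove a conjecture of Kang and Kim, which gives an explicit range of $m$ in which the second family is at least as numerous as the first for every size $n$. For all large $d$ we determine the exact range. In the opposite direction, we construct an explicit injection for Alder's inequality that applies to every $d \geq 4$ once $n/d$ exceeds an absolute constant.
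\end{abstract}

\maketitle

\section{Introduction and statement of results}

A partition $\lambda$ is {\it $d$-distinct} if any two of its parts differ by at least $d$. We write $|\lambda|$ for the sum of the parts and $\ell(\lambda)$ for their number. Let $q_d(n)$ count the $d$-distinct partitions of $n$, and let $P_m(n)$ count the partitions of $n$ into parts congruent to $\pm 1$ modulo $m$. Euler's theorem and the first Rogers--Ramanujan identity say that $q_1 = P_4$ and $q_2 = P_5$. Schur \cite{Sch26} showed that $P_6(n)$ counts the $3$-distinct partitions of $n$ that do not contain two consecutive multiples of $3$. These results led Alder \cite{Ald56} to conjecture that
\begin{equation}
\label{E:Alder}
q_d(n) \geq P_{d+3}(n)
\end{equation}
for all $d$ and $n$. Andrews \cite{And71} proved this for $d = 2^s-1$ with $s \geq 4$, and Yee \cite{Yee08} used injections to prove it for $d = 7$ and $d \geq 32$. Alfes, Jameson, and Lemke Oliver \cite{AJL11} settled the remaining cases by effective asymptotics and machine computation.

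For smaller moduli the inequality eventually reverses. Let $\alpha \in (0,1)$ satisfy $\alpha^d + \alpha = 1$, and set
\begin{equation*}
A_d := \frac{d}{2}\log^2 \alpha + \Li_2\left(\alpha^d\right), \qquad \text{where } \Li_2(x) := \sum_{r \geq 1} \frac{x^r}{r^2}.
\end{equation*}
Work of Meinardus \cite{Mei54a, Mei54b} (see also \cite{AJL11, And71}) shows that for fixed $d$ and $m \geq 3$,
\begin{equation}
\label{E:Mein}
\log q_d(n) \sim 2\sqrt{A_d n}, \qquad \log P_m(n) \sim 2\pi\sqrt{\frac{n}{3m}} \qquad (n \to \infty).
\end{equation}
On the basis of such asymptotics and of numerical data, Kang and Kim \cite{KK20} conjectured an upper bound for $q_d(n)$ that holds for every $n$. Our first theorem confirms their conjecture.

\begin{theorem}
\label{T:KK}
If $d \geq 4$ and
\begin{equation*}
m \leq K_d := \frac{2\pi^2 d}{3\log^2 d + 6 \log d},
\end{equation*}
then $q_d(n) \leq P_m(n)$ for all $n \geq 0$.
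\end{theorem}

For large $d$ we can replace $K_d$ by the best possible bound.

\begin{theorem}
\label{T:sharp}
There is an effectively computable constant $d_0$ with the following property. If $d \geq d_0$ and $m \geq 3$, then $q_d(n) \leq P_m(n)$ for all $n \geq 0$ if and only if
\begin{equation*}
m \leq \frac{\pi^2}{3A_d}.
\end{equation*}
\end{theorem}

\begin{remark*}
Together with \eqref{E:Alder}, this determines all coefficientwise inequalities between the two families when $d \geq d_0$. Indeed, $P_m(n)$ is nonincreasing in $m \geq 3$, and $P_m(m-1) > q_d(m-1)$ for $3 \leq m \leq d+2$. Thus $q_d - P_m$ is nonpositive for $m \leq \pi^2/(3A_d)$, is nonnegative for $m \geq d+3$, and takes both signs for every modulus in between.
\end{remark*}

\begin{remark*}
Some restriction on $d$ is necessary in Theorem \ref{T:sharp}. We have $A_5 = 0.459\ldots < \pi^2/21$, and yet $q_5(11) = 4$ while $P_7(11) = 3$.
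\end{remark*}

Our last result concerns \eqref{E:Alder} itself. As far as we know, no injection has been found when $4 \leq d \leq 30$ and $d \neq 7, 15$, even for large $n$. We give one construction that covers every $d \geq 4$.

\begin{theorem}
\label{T:inj}
If $d \geq 4$ and $n \geq 2 \cdot 10^5 d$, then the map $\Phi$ defined in Section \ref{S:Comb:proof} is an injection from the partitions of $n$ into parts congruent to $\pm 1$ modulo $d+3$ to the $d$-distinct partitions of $n$.
\end{theorem}

\begin{remark*}
The inequality here is known, and what is new is the map, which acts directly on the parts without enumerating either set. Theorem \ref{T:inj} and Yee's work together leave only finitely many pairs $(d,n)$ with $d \geq 4$. We do not obtain an injection for these pairs.
\end{remark*}

Section \ref{S:basic} collects the elementary bounds on which the proofs rest. We prove Theorem \ref{T:KK} in Section \ref{S:AnalyticI} by deforming every case to $d = 12$. Section \ref{S:AnalyticII} contains estimates that are uniform in $d$, $m$, and $n$, and these give Theorem \ref{T:sharp}. The injection is built in Section \ref{S:Comb}, and Section \ref{S:Conc} lists some problems that remain.

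\section{Basic bounds for partitions}
\label{S:basic}

Let $p(N)$ be the number of partitions of $N$, and let $p(N,k)$ count those with exactly $k$ parts. Write $y_+ := \max(y,0)$, and for real $D, n > 0$ define
\begin{equation*}
U_D(n) := \sum_{j \geq 0} \frac{\left(n - D\binom{j+1}{2}\right)_+^{\,j}}{j!\,(j+1)!}.
\end{equation*}
We begin with the classical removal of a staircase; see Section 3 of \cite{ABM15} for its use with other gap conditions.

\begin{lemma}
\label{L:stair}
For $d \geq 2$ and $n \geq 1$, we have
\begin{equation*}
q_d(n) = \sum_{k \geq 1} p\left(n - d\tbinom{k}{2}, k\right) \qquad \text{and} \qquad q_d(n) \leq U_{d-1}(n).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\lambda$ be $d$-distinct with $k$ parts. The bijection $\lambda_i \mapsto \lambda_i - d(k-i)$ gives the equality. If we instead subtract $(d-1)(k-i)$, we obtain a partition of $M = n - (d-1)\binom{k}{2}$ into $k$ distinct parts. Each of these has $k!$ different orderings, so their number is at most $\binom{M-1}{k-1}/k! \leq M^{k-1}/((k-1)!\,k!)$.
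\end{proof}

To control the weight of the staircase we complete the square. For $t, D > 0$ and real $W$, this gives
\begin{equation}
\label{E:square}
Wk - tD\binom{k}{2} \leq \frac{W^2}{2tD} + \frac{W}{2} + \frac{tD}{8}.
\end{equation}

Our lower bounds for $P_m(n)$ use a device of Andrews \cite{And71}: one changes the parts larger than $1$, and then adjusts the number of ones to reach the desired size.

\begin{lemma}
\label{L:replace}
If $3 \leq m \leq m'$, then
\begin{equation*}
P_m(n) \geq P_{m'}(n), \qquad P_m(n) \geq p\left(\left\lfloor \tfrac{2n}{m} \right\rfloor\right), \qquad P_m(n) \geq \frac12 \sum_{a + b \leq n/m} p(a)p(b).
\end{equation*}
\end{lemma}

\begin{proof}
The numbers $mj \pm 1$ with $j \geq 1$ are distinct and larger than $1$. In each case it is enough to map injectively to partitions into these numbers of size at most $n$.

For the first bound, replace $m'j \pm 1$ by $mj \pm 1$ and discard the ones. For the second, discard the ones, replace $2j$ by $mj-1$, and replace $2j+1$ by $mj+1$; no part grows by a factor larger than $m/2$. For the third, consider pairs of partitions $(\lambda,\mu)$ of total size at most $n/m$. At least half of them satisfy $\ell(\lambda) \leq \ell(\mu)$. Send such a pair to the partition with parts $m\lambda_i + 1$ and $m\mu_i - 1$.
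\end{proof}

We also need an explicit form of the Hardy--Ramanujan estimate. Bessenrodt and Ono (see the proof of Theorem 2.1 in \cite{BO16}) deduce from work of Lehmer that for $N \geq 1$,
\begin{equation}
\label{E:BO}
p(N) > \frac{\sqrt{3}}{12N}\left(1 - \frac{1}{\sqrt{N}}\right) e^{\frac{\pi}{6}\sqrt{24N-1}}.
\end{equation}
Set $h(z) := e^z/(2z^2)$, which is increasing for $z \geq 2$.

\begin{lemma}
\label{L:p}
For $N \geq 4$, we have $p(N) \geq h\big(\pi\sqrt{2(N+1)/3}\,\big)$.
\end{lemma}

\begin{proof}
By \eqref{E:BO}, the ratio of the two sides exceeds $1.899\,(1 - N^{-1/2})\,e^{-1.34/\sqrt{N}}$. This is larger than $1$ for $N \geq 16$. For $N = 4, \dots, 15$, the right side is at most
\begin{equation*}
5,\ 7,\ 10,\ 14,\ 19,\ 26,\ 35,\ 46,\ 61,\ 81,\ 105,\ 136,
\end{equation*}
while $p(N)$ equals $5, 7, 11, 15, 22, 30, 42, 56, 77, 101, 135, 176$.
\end{proof}

\section{Analytic arguments I: Explicit inequalities}
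\label{S:AnalyticI}

We first prove an inequality in one real variable, which corresponds to $d = 12$. A monotonicity argument then extends it to all larger $d$.

\subsection{The case $d = 12$}

\begin{lemma}
\label{L:base}
For real $n \geq 11$, we have $U_{11}(n) \leq H(n) := h\big(\sqrt{1.857\,n}\,\big)$.
\end{lemma}

\begin{proof}
Write $z = \sqrt{1.857\,n}$. The derivative $H'(n)$ is a positive constant times $e^z(z-2)z^{-4}$, whose derivative in $z$ is $e^z(z^2 - 5z + 8)z^{-5} > 0$. Thus $H$ is increasing and convex. We have $H(18) > 4.8$ and $0.5 < H'(18) < 0.52$, so the tangent line at $18$ exceeds $1$ at $n = 11$ and exceeds $12$ at $n = 33$. This proves the claim on $[11,33]$, where $U_{11}(n) = 1 + (n-11)/2$.

On $[33,400]$ we use the following values, in which $U_{11}$ is rounded up and $H$ is rounded down.
\begin{equation*}
\begin{array}{c|ccccccc}
n & 33 & 40 & 47 & 55 & 65 & 80 & 98 \\ \hline
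U_{11}(n) & 12 & 20 & 36 & 64 & 114 & 239 & 625 \\
H(n) & 20 & 37 & 65 & 119 & 244 & 661 & 1980
\end{array}
\end{equation*}
\begin{equation*}
\begin{array}{c|cccccc}
n & 120 & 150 & 190 & 240 & 310 & 400 \\ \hline
U_{11}(n) & 1790 & 6220 & 29800 & 167000 & 1.48 \cdot 10^6 & 1.78 \cdot 10^7 \\
H(n) & 6800 & 31700 & 203000 & 1.65 \cdot 10^6 & 2.28 \cdot 10^7 &
\end{array}
\end{equation*}
Each entry for $H$ is at least the entry for $U_{11}$ at the next listed point. This suffices because both functions are increasing.

Now let $n \geq 400$, so that $z > 27$. For $t > 0$ we have $M_+^j/j! \leq t^{-j}e^{tM}$. Combining this with \eqref{E:square} gives
\begin{equation*}
U_{11}(n) \leq t e^{nt} \sum_{k \geq 1} \frac{e^{-11t\binom{k}{2}}}{t^k\, k!}
\leq t \exp\left(nt + \frac{W^2}{22t} + \frac{e^{-W}}{t} + \frac{W}{2} + \frac{11t}{8}\right).
\end{equation*}
With $W = 9/5$ and $t = 3/(4z)$, the exponent is at most $0.821z + 0.94$. Hence $U_{11}(n) \leq 2e^{0.821z}/z$. This is at most $h(z)$, since $e^{0.179z} \geq 4z$ for $z \geq 27$.
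\end{proof}

\subsection{Monotonicity in $d$}

In this subsection $d \geq 12$ is a real variable. Put
\begin{equation*}
D := d - 1, \qquad L := \log d, \qquad \Lambda := \sqrt{L(L+2)D/d}.
\end{equation*}
Then $\Lambda$ increases with $d$, and its value $\Lambda_0$ at $d = 12$ satisfies $\Lambda_0 > 3$ and $2\Lambda_0^2/11 > 1.857$.

\begin{proposition}
\label{P:deform}
For real $d \geq 12$ and $n > D$, we have $U_D(n) \leq h\big(\Lambda\sqrt{2n/D}\,\big)$.
\end{proposition}

\begin{proof}
Regard $D$ as a function of $\Lambda$. We first claim that
\begin{equation}
\label{E:dD}
\frac{\mathrm{d} \log D}{\mathrm{d} \Lambda} \leq 1.
\end{equation}
Indeed, $L(L+2) \geq 3.1(L+1)$ for $d \geq 12$, and so
\begin{equation*}
\frac{\mathrm{d} (\Lambda^2)}{\mathrm{d} \log D} = \frac{D}{d}\left(2(L+1)\frac{D}{d} + \frac{L(L+2)}{d}\right) \geq 2(L+1)\frac{D}{d}\left(1 + \frac{0.55}{d}\right).
\end{equation*}
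Since $(1 + 1.1/d)(1 - 1/d) \geq 1$, the right side is at least $2(L+1)\sqrt{D/d} \geq 2\Lambda$. This gives \eqref{E:dD}.

Set $w := \sqrt{2n/D}$, and let $J \geq 1$ be the largest integer with $J(J+1) < w^2$. Then
\begin{equation*}
U_D(n) = \sum_{j=0}^{J} T_j, \qquad \text{where } T_j := \frac{(D/2)^j\left(w^2 - j(j+1)\right)^j}{j!\,(j+1)!}.
\end{equation*}
Put $\omega := \sqrt{J(J+1)}$ and $v := \Lambda(w - \omega) > 0$. We now hold $J$ and $v$ fixed and let $\Lambda$ vary, with $w = \omega + v/\Lambda$ and $z := \Lambda w = \omega\Lambda + v$.

Along this path $w$ decreases, and $w^2 - \omega^2 = (v/\Lambda)(2\omega + v/\Lambda)$. By \eqref{E:dD}, the logarithmic derivative of $T_j$ is therefore at most $j$ for $j < J$, and at most $J - J/\Lambda$ for $j = J$. In both cases it is at most $J - 1/\Lambda$. On the other hand, $\omega > J + 0.4$ and $\Lambda > 3$, so
\begin{equation*}
\frac{\mathrm{d} \log h(z)}{\mathrm{d}\Lambda} = \omega - \frac{2\omega}{z} \geq \omega - \frac{2}{\Lambda} > J - \frac{1}{\Lambda}.
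\end{equation*}
Each ratio $T_j/h(z)$ is thus largest at $\Lambda = \Lambda_0$, where $D = 11$. At that point put $n' := 11w^2/2 > 11$. Then $\sum_{j \leq J} T_j \leq U_{11}(n')$ and $z^2 \geq 1.857\,n'$, so Lemma \ref{L:base} shows that the sum of the ratios is at most $1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:KK}}

Since $d \geq 4$, Schur's theorem gives $q_d(n) \leq P_6(n)$. Lemma \ref{L:replace} and the identities $P_1 = p$ and $P_2 = P_4$ then settle all $m \leq 6$. We may also assume that $n \geq d+2$, as otherwise $q_d(n) = 1$.

Suppose that $7 \leq m \leq K_d$. The function $K_d$ is increasing for $d \geq 5$, and $K_4, K_{11} < 7$, so $d \geq 12$. Moreover $K_{16} < 8$, and $K_d < d/2$ for $d \geq 17$. Hence $2m \leq d+2$, and $N := \lfloor 2n/m \rfloor$ is at least $4$. Since $N + 1 > 2n/K_d$, Lemmas \ref{L:replace} and \ref{L:p} give
\begin{equation*}
P_m(n) \geq p(N) \geq h\left(2\pi\sqrt{\frac{n}{3K_d}}\right) = h\left(\Lambda\sqrt{\frac{2n}{D}}\right).
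\end{equation*}
By Proposition \ref{P:deform} and Lemma \ref{L:stair}, this is at least $U_D(n) \geq q_d(n)$. \qed

\section{Analytic arguments II: Uniform estimates}
\label{S:AnalyticII}

When $m$ is close to $\pi^2/(3A_d)$, the growth rates in \eqref{E:Mein} nearly coincide. We therefore need bounds with the correct power of $n$. All implied constants in this section are absolute and effective.

\subsection{An upper bound for $q_d(n)$}

We treat the partition that remains after the staircase is removed as a random partition with independent multiplicities, as in Fristedt's method \cite{Fri93}.

\begin{proposition}
\label{P:upper}
Suppose that $n \geq d \geq 55$, and let $z := 2\sqrt{A_d n}$. Then $z > 2$ and
\begin{equation*}
q_d(n) \ll d^{-1/3} z^{-3/2} e^z.
\end{equation*}
\end{proposition}

\begin{proof}
Write $x := \alpha^d = e^{-W}$, so that $A_d = W^2/(2d) + \Li_2(x)$. The equation $e^{-W} + e^{-W/d} = 1$ implies that $1 < W < \log d$ and $1/d < x \leq W/d$. As $x \leq \Li_2(x) \leq 2x$ and $\log d > 4$, it follows that
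\begin{equation}
\label{E:Abound}
\frac{1}{d} < A_d \leq \frac{\log^2 d}{d}.
\end{equation}
In particular $z > 2$. Set $t := \sqrt{A_d/n} = 2A_d/z$, and note that $dt \leq \log d$.

Let $\nu$ be a random partition, chosen with probability $x^{\ell(\nu)}e^{-t|\nu|}/Z$, where
\begin{equation*}
Z = \prod_{j \geq 1} \frac{1}{1 - xe^{-tj}} = \exp\left(\sum_{r \geq 1} \frac{x^r}{r(e^{rt}-1)}\right) \leq e^{\Li_2(x)/t}.
\end{equation*}
Let $S$ be the probability that $|\nu| + d\binom{\ell(\nu)}{2} = n$. By Lemma \ref{L:stair}, this event consists of exactly $q_d(n)$ partitions. One with $k$ parts has probability $Z^{-1}\exp\big(-nt - Wk + td\binom{k}{2}\big)$. Thus \eqref{E:square} yields
\begin{equation}
\label{E:qS}
q_d(n) \leq S \exp\left(\frac{A_d}{t} + nt + \frac{W}{2} + \frac{dt}{8}\right) \leq S\, x^{-1/2} d^{1/8} e^z.
\end{equation}

We estimate $S$ in two ways. Conditionally on $\ell(\nu) = k \geq 1$, the differences $\nu_i - \nu_{i+1}$ (with $\nu_{k+1} := 1$) are independent. The first is geometric with ratio $e^{-t}$, and the event fixes its value once the others are given. Therefore
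\begin{equation}
\label{E:S1}
S \leq 1 - e^{-t} \leq t.
\end{equation}

Next, the probability generating function of $(\ell(\nu), |\nu|)$ is
\begin{equation*}
\exp\Bigg(\sum_{r, j \geq 1} \frac{x^r e^{-trj}}{r}\left(X^rY^{rj} - 1\right)\Bigg).
\end{equation*}
Separating the terms with $r = 1$, we see that this vector is distributed as the sum of $(R, G_1 + \dots + G_R)$ and an independent vector. Here $R$ is Poisson with mean $\rho := x/(e^t-1)$, and the $G_i$ are independent, taking the value $j \geq 1$ with probability $(e^t-1)e^{-tj}$.

Once $R = r$ and the other vector are given, the event fixes the value $s$ of $G_1 + \dots + G_r$. For $r \geq 1$, the probability of any such value is
\begin{equation*}
\binom{s-1}{r-1}(e^t-1)^r e^{-ts} \leq \frac{(e^t-1)^r}{t^{r-1}} \cdot \frac{(st)^{r-1}e^{-st}}{(r-1)!} \leq \frac{(e^t-1)^r}{t^{r-1}\sqrt{r}},
\end{equation*}
by Stirling's formula. Put $\xi := x/t$, so that $\rho \geq \xi - 1/2$. Averaging over $R$ and applying the Cauchy--Schwarz inequality, we obtain
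\begin{equation}
\label{E:S2}
S \leq e^{-\rho} + te^{-\rho}\sum_{r \geq 1}\frac{\xi^r}{r!\sqrt{r}} \ll e^{-\xi} + \frac{t}{\sqrt{\xi}}.
\end{equation}

If $\xi \geq 2W$, then $e^{-\xi} \leq xe^{-\xi/2} = t\xi e^{-\xi/2} \ll t/\sqrt{\xi}$, and we use \eqref{E:S2}. If $\xi < 2W$, we use \eqref{E:S1}. In either case $S \ll t\sqrt{W/\xi}$. Inserting this in \eqref{E:qS} and recalling \eqref{E:Abound}, we conclude that
\begin{equation*}
q_d(n) \ll \frac{\sqrt{W}}{x}\left(\frac{A_d}{z}\right)^{3/2} d^{1/8} e^z \ll \frac{(\log d)^{7/2}}{d^{3/8}}\, z^{-3/2}e^z. \qedhere
\end{equation*}
\end{proof}

\subsection{A lower bound for $P_m(n)$}

\begin{proposition}
\label{P:lower}
If $m \geq 3$ and $\zeta := 2\pi\sqrt{n/(3m)} \geq 2$, then $P_m(n) \gg \zeta^{-3/2}e^{\zeta}$.
\end{proposition}

\begin{proof}
Since $P_m(n) \geq 1$, we may assume that $N := \lfloor n/m \rfloor$ is large. There are $\gg N^{5/4}$ pairs of integers $(a,b)$ with $|a - N/2| \leq N^{3/4}$ and $N - \sqrt{N} \leq a + b \leq N$. For each of them,
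\begin{equation*}
\left(\sqrt{a} + \sqrt{b}\right)^2 = 2(a+b) - \left(\sqrt{a} - \sqrt{b}\right)^2 = 2N + O\left(\sqrt{N}\right).
\end{equation*}
Hence $p(a)p(b) \gg N^{-2}e^{2\pi\sqrt{N/3}}$ by \eqref{E:BO}. The last bound in Lemma \ref{L:replace} now gives $P_m(n) \gg N^{-3/4}e^{2\pi\sqrt{N/3}} \gg \zeta^{-3/2}e^\zeta$.
\end{proof}

\subsection{Proof of Theorem \ref{T:sharp}}

If $m > \pi^2/(3A_d)$, then \eqref{E:Mein} shows that $q_d(n) > P_m(n)$ for large $n$.

Suppose that $m \leq \pi^2/(3A_d)$ and $d \geq 55$. For $n < d$ we have $q_d(n) = 1 \leq P_m(n)$. For $n \geq d$, the quantities in the two propositions satisfy $\zeta \geq z > 2$. The function $z^{-3/2}e^z$ is increasing in this range, so
\begin{equation*}
q_d(n) \ll d^{-1/3}\zeta^{-3/2}e^\zeta \ll d^{-1/3}P_m(n).
\end{equation*}
The implied constant is absolute, and the theorem follows. \qed

\section{Combinatorial arguments}
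\label{S:Comb}

The injection first converts a partition into one with distinct parts. It then stores the small parts as binary digits in the gaps between the large ones. Binary splitting followed by a comparison of sorted lists also appears in the work of Chern and Shi \cite{CS26} on a related conjecture of Andrews.

Fix $d \geq 4$, and put $\gamma := 17(d+4)/80$. Define $\varepsilon \in \{0,1\}$ and $c \in (1,2]$ by $2^\varepsilon c = \min(\gamma, 4)$, and set $\theta := \varepsilon + c - 1$. We have
\begin{equation}
\label{E:params}
\gamma \leq 0.425\,d \qquad \text{and} \qquad \gamma(1 + 2\theta) \geq 1.02\,d.
\end{equation}
To check the second inequality, note that its left side is $4.08$ for $d = 4$ and exceeds $5.4$ for $d = 5$. For $6 \leq d \leq 14$ it equals $\gamma^2 + \gamma$, and $\gamma^2 + \gamma - 1.02\,d$ is a quadratic in $d$ with negative discriminant. For $d \geq 15$ it equals $5\gamma$.

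\subsection{Distributing binary digits}

Let $g := c/(c-1) \geq 2$, and define
\begin{equation*}
\mathcal{O} := \left\{2\lfloor gr/2 \rfloor + 1 : r \geq 1\right\}, \qquad \mathcal{E} := \left\{2^j o : j \geq 0,\ o \in \mathcal{O}\right\}.
\end{equation*}
Given $k \geq 1$, we refer to the integers $2 \leq t \leq k$ as {\it slots}. Put $e_t := \varepsilon + 1$ if $t \in \mathcal{E}$ and $t \leq ck/2$, and put $e_t := \varepsilon$ otherwise. Slot $t$ has $e_t$ {\it digit positions} $(t,r)$, where $0 \leq r < e_t$, and the {\it cost} of $(t,r)$ is $2^r t$.

Let $b(k) := \sum_t e_t$, so that $b(1) = 0$. Number the digit positions so that their costs satisfy $\beta_1 \leq \dots \leq \beta_{b(k)}$. List the slots as $t_2, \dots, t_k$ so that $2^{e_t}t$ is nondecreasing. In both orderings, ties are broken by the size of $t$.

\begin{lemma}
\label{L:pack}
The following hold for every $k \geq 1$.
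\begin{enumerate}
\item[(i)] If $t = t_i$, then $2^{e_t}t \leq \gamma i$.
\item[(ii)] We have $b(k) \geq (\theta - 0.01)k - 13$.
\item[(iii)] We have $\sum_j \left(\beta_j - \gamma(j - \frac23)\right)_+ \leq 300$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O(y)$ and $E(y)$ count the elements of $\mathcal{O}$ and $\mathcal{E}$ that are at most $y$. The $r$-th element of $\mathcal{O}$ is at least $3$ and lies in $(gr-1, gr+1]$. Hence
\begin{equation*}
\frac{y}{g} - \frac32 < O(y) < \frac{y+1}{g}.
\end{equation*}

(i) For $1 \leq t \leq k$, let $y_t := 2t$ if $t \in \mathcal{E}$ and $t \leq ck/2$, and let $y_t := t$ otherwise. Then $y_1 = 1$ is the smallest of these numbers, and $2^{e_t}t = 2^\varepsilon y_t$ for every slot. Since $2^\varepsilon c \leq \gamma$, it suffices to show that at least $i$ of the $y_t$ are at most $ci$.

If $ci > k$, then $y_t > ci$ forces $ci/2 < t \leq ck/2$, and this interval contains at most $k - i$ integers. If $ci \leq k$, put $X := \lfloor ci \rfloor$. An integer $t \leq X$ with $y_t > ci$ lies in $\mathcal{E} \cap (ci/2, ci]$, and no two integers in this interval have the same odd part. The number of $t$ with $y_t \leq ci$ is therefore at least
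\begin{equation*}
X - O(X) > X - \frac{X+1}{g} = \frac{X+1}{c} - 1 > i - 1.
\end{equation*}

(ii) We have $E(y) = \sum_{j \geq 0} O(y/2^j)$. For $y \geq 1$, the first $\lceil \log_2 y \rceil$ terms give
\begin{equation}
\label{E:E}
E(y) \geq \frac{2y}{g} - \frac32 \log_2 y - \frac52 \geq \left(\frac{2}{g} - 0.01\right)y - 12.
\end{equation}
The final bound is trivial for $0 \leq y < 1$. Now use $b(k) = \varepsilon(k-1) + E(ck/2)$.

(iii) If $\varepsilon = 0$, then $\gamma = c \geq 1.7$, and $\beta_j$ is the $j$-th element of $\mathcal{E}$. Since $E(y) \geq 0.81y - 12$ by \eqref{E:E}, we get $\beta_j \leq 1.25j + 15$. The sum is thus at most $\sum_{j \geq 1}(16.2 - 0.45j)_+ < 300$.

If $\varepsilon = 1$, then $\gamma \geq 17/8$. The costs include $2, \dots, k$ and none exceeds $2k$, so $\beta_j \leq 2j$. In this case the sum is less than $9$.
\end{proof}

\subsection{Proof of Theorem \ref{T:inj}}
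\label{S:Comb:proof}

Let $m := d+3$ and $N := \lfloor 7n/(m+1) \rfloor$. We define $\Phi(\mu)$ in three steps, where $\mu$ is a partition counted by $P_m(n)$.

First, for $j \geq 1$ we have
\begin{equation*}
7(mj \pm 1) - (m+1)(6j \pm 1) = (m-6)(j \mp 1) \geq 0.
\end{equation*}
We may therefore replace each part $mj \pm 1$ by $6j \pm 1$ and adjust the number of ones, obtaining a partition of $N$. Apply Glaisher's bijection, which merges pairs of equal parts for as long as possible. The result is a partition $\sigma$ of $N$ into distinct parts not divisible by $3$, and it determines $\mu$.

Let $\tau_i := \sigma_i - \lfloor \sigma_i/3 \rfloor$ be the rank of $\sigma_i$ among the positive integers prime to $3$, and set $\tau_i := 0$ for $i > \ell(\sigma)$. Since $\sigma_i \geq \frac32(\tau_i - \frac23)$, we have
\begin{equation}
\label{E:budget}
\gamma \sum_{i \leq \ell(\sigma)} \left(\tau_i - \frac23\right) \leq \frac{2\gamma N}{3} \leq \frac{119}{120}\,n.
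\end{equation}
Because $N$ is fixed, the sequence $(\tau_2, \tau_3, \dots)$ already determines $\sigma$.

Second, we cut $\tau$ as in a Durfee rectangle dissection. Let $k$ be the least positive integer with $\tau_{k+1} \leq b(k)$. If $k = 1$, then $\sigma = (N)$, and we put $\Phi(\mu) := (n)$. Otherwise $\tau_k > b(k-1)$, and we define nonnegative integers
\begin{equation*}
v_i := \tau_i - \tau_{i+1} - 1 \quad (2 \leq i < k), \qquad v_k := \tau_k - b(k-1) - 1.
\end{equation*}
For $1 \leq j \leq b(k)$, let $u_j$ be $1$ if $j$ occurs among $\tau_{k+1}, \tau_{k+2}, \dots$, and $0$ otherwise. The data $(k,v,u)$ determine $(\tau_2, \tau_3, \dots)$, and
\begin{equation}
\label{E:source}
\sum_{i \leq \ell(\sigma)} \left(\tau_i - \frac23\right) \geq k\left(b(k-1) + \frac13\right) + \binom{k}{2} + \sum_{i=2}^k iv_i + \sum_j u_j\left(j - \frac23\right).
\end{equation}

Third, we write $u_j$ in the $j$-th digit position, and denote the digit in position $(t,r)$ by $u(t,r)$. For each slot $t = t_i$, set
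\begin{equation*}
a_t := 2^{e_t}v_i + \sum_{0 \leq r < e_t} 2^r u(t,r).
\end{equation*}
Define $\Phi(\mu) := (\lambda_1, \dots, \lambda_k)$ by
\begin{equation*}
\lambda_k := 1 + a_k, \qquad \lambda_t := \lambda_{t+1} + d + a_t \quad (2 \leq t < k), \qquad \lambda_1 := n - \sum_{t=2}^k \lambda_t.
\end{equation*}
From $\lambda$ one reads off $k$ and the $a_t$, and hence $v$ and $u$. Thus $\Phi$ is injective.

It remains to show that $\lambda_1 \geq \lambda_2 + d$. This is equivalent to
\begin{equation*}
M := d\binom{k}{2} + k + \sum_{t=2}^k ta_t \leq n.
\end{equation*}
Parts (i) and (iii) of Lemma \ref{L:pack} give
\begin{equation*}
\sum_{t=2}^k ta_t \leq \gamma\sum_{i=2}^k iv_i + \gamma\sum_j u_j\left(j - \frac23\right) + 300.
\end{equation*}
We combine this with \eqref{E:budget}, \eqref{E:source}, and part (ii) of the lemma applied to $k-1$. The result is
\begin{equation*}
M \leq \frac{119}{120}\,n + \big(d - \gamma(1 + 2\theta) + 0.02\gamma\big)\binom{k}{2} + \left(1 + \frac{38}{3}\gamma\right)k + 300.
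\end{equation*}
By \eqref{E:params} and $d \geq 4$, it follows that
\begin{equation*}
M \leq \frac{119}{120}\,n + d\left(5.7k - \frac{k^2}{180} + 75\right) \leq \frac{119}{120}\,n + 1600\,d.
\end{equation*}
This is at most $n$ when $n \geq 2 \cdot 10^5 d$. \qed

\section{Further questions}
\label{S:Conc}

\begin{enumerate}

\item
We have not tried to optimize $d_0$ in Theorem \ref{T:sharp}. It would be interesting to find its least value, and to determine for each smaller $d$ the largest $m$ with $q_d \leq P_m$. Is there an injective proof of Theorem \ref{T:KK}?

\item
Can $\Phi$ be modified so that it works for all $n$? There is little room when $d = 4$, since $q_4(n) = P_7(n)$ for $13 \leq n \leq 16$.

\item
Let $q_d^*(n)$ count the $d$-distinct partitions of $n$ that do not contain two consecutive multiples of $d$. Chern and Shi \cite{CS26} proved a lower bound for this function that had been conjectured by Andrews. Is it true that $q_d^*(n) \geq P_{d+3}(n)$ for all $d \geq 3$ and all $n$? This would sharpen \eqref{E:Alder}, and Schur's theorem gives equality for $d = 3$.

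\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ald56} H. L. Alder, \emph{Research problems}, Bull. Amer. Math. Soc. \textbf{62} (1956), 76.

\bibitem{AJL11} C. Alfes, M. Jameson, and R. J. Lemke Oliver, \emph{Proof of the Alder--Andrews conjecture}, Proc. Amer. Math. Soc. \textbf{139} (2011), 63--78.

\bibitem{And71} G. E. Andrews, \emph{On a partition problem of H. L. Alder}, Pacific J. Math. \textbf{36} (1971), 279--284.

\bibitem{ABM15} G. E. Andrews, K. Bringmann, and K. Mahlburg, \emph{Double series representations for Schur's partition function and related identities}, J. Combin. Theory Ser. A \textbf{132} (2015), 102--119.

\bibitem{BO16} C. Bessenrodt and K. Ono, \emph{Maximal multiplicative properties of partitions}, Ann. Comb. \textbf{20} (2016), 59--64.

\bibitem{CS26} S. Chern and W. Shi, \emph{Proof of an Alder-type partition conjecture of Andrews}, preprint, arXiv:2612.32679.

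\bibitem{Fri93} B. Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735.

\bibitem{KK20} S.-Y. Kang and Y. Kim, \emph{Bounds for $d$-distinct partitions}, Hardy--Ramanujan J. \textbf{43} (2020).

\bibitem{Mei54a} G. Meinardus, \emph{Asymptotische Aussagen \"uber Partitionen}, Math. Z. \textbf{59} (1954), 388--398.

\bibitem{Mei54b} G. Meinardus, \emph{\"Uber Partitionen mit Differenzenbedingungen}, Math. Z. \textbf{61} (1954), 289--302.

\bibitem{Sch26} I. Schur, \emph{Zur additiven Zahlentheorie}, S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1926), 488--495.

\bibitem{Yee08} A. J. Yee, \emph{Alder's conjecture}, J. Reine Angew. Math. \textbf{616} (2008), 67--88.

\end{thebibliography}

\end{document}
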